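# A Short Correctness Proof for Runtime Verification over Out-of-order Data Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basin, Klaedtke, and Zălinescu gave an online monitor for MTL with freeze quantifiers that tolerates delayed and lost messages. They showed that it is sound and complete for a three-valued semantics. We give a simpler proof of this theorem. We fix the observation at which correctness is to be shown and evaluate all earlier states of the monitor in it. No step of the monitor changes the resulting values. We also make the published pseudocode precise and correct it in a few places.

## 1 Introduction

A monitor that receives its input over unreliable channels must reason about a trace with gaps. A late message may land in any gap, and it may carry a data value that has to be compared with events received long before. Basin, Klaedtke, and Zălinescu [4] solve this problem for MTL$^\downarrow$, the real-time logic MTL with freeze quantifiers. Their monitor stores propositional formulas, rewrites them when a gap is split, copies them when a variable is frozen, and simplifies them when truth values become known. Their main theorem says that it reports exactly the verdicts that the three-valued semantics supports.

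The proof in [4, Appendix C] compares each stored formula with a canonical formula for the current observation. Since the observation keeps changing, the comparison must be reestablished after each message. This takes a nested induction, sets of relevant valuations, nine families of substitutions, and a chain of eleven equivalences.

In this paper, we keep the observation fixed. To prove correctness after the $n$th message, we evaluate the formulas of *all* earlier states in the $n$th observation. A proposition about a gap then summarizes the part of that observation that lies inside the gap. Splitting a gap preserves values by distributivity. Copying a formula preserves them because the copy covers fewer cases than the original. After the $n$th message, every remaining proposition has the value "unknown," which gives completeness.

The proof needs no canonical formulas, relevant valuations, or commutation laws for substitutions. It uses no result from [4], not even the monotonicity of the semantics.

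Sections 2 and 3 fix the notation and the logic. Section 4 presents the monitor, our corrections to its pseudocode, and the theorem. Section 5 contains the proof. Section 6 discusses related work, and Section 7 concludes.

## 2 Preliminaries

*Intervals.* Intervals are nonempty convex subsets of $\mathbb Q_{\ge0}$. We write $H<K$ if all of $H$ lies to the left of $K$, and $H\le K$ if $H<K$ or $H=K$. The set $K-J$ consists of the nonnegative differences $\tau-\tau'$ with $\tau\in K$ and $\tau'\in J$. It is nonempty if $K\ge J$.

*Partial Functions.* We write $\operatorname{def}(f)$ for the domain of $f$, $[\,]$ for the empty function, and $f\sqsubseteq g$ if $g$ extends $f$. The update $f[a\mapsto b]$ is undefined at $a$ if $b$ is undefined.

*Truth Values.* We use strong Kleene logic with the values $\mathsf t$, $\mathsf f$, and $\bot$, of which the first two are *Boolean*. Conjunction and disjunction are minimum and maximum in the chain $\mathsf f<\bot<\mathsf t$, so the distributive and absorption laws hold. Negation exchanges $\mathsf t$ and $\mathsf f$ and fixes $\bot$, and $a\to b$ is $\neg a\vee b$. Empty conjunctions are $\mathsf t$ and empty disjunctions are $\mathsf f$.

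To *simplify* a propositional formula is to eliminate Boolean constants by the usual rules, such as $z\wedge\mathsf t=z$ and $z\vee\mathsf t=\mathsf t$. This preserves three-valued evaluation. The result is a constant or contains no constants. In the second case, it evaluates to $\bot$ whenever all its propositions do.

## 3 Metric Temporal Logic with Freeze Quantifiers

### 3.1 Syntax

Formulas are given by

$$\varphi::=\mathsf t\mid p(\bar x)\mid{\downarrow^r}x.\,\varphi\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\,\mathsf U_I\,\varphi ,$$

where $p$ is a predicate symbol, $r$ a register, and $I$ an interval. A formula is *closed* if all its variable occurrences are bound by freeze quantifiers. By a subformula we mean an occurrence of one. We rename bound variables so that no two quantifiers bind the same variable.

### 3.2 Semantics

An *observation* is a finite increasing sequence of intervals. Each interval $J$ carries a partial interpretation $\sigma_J$ of the predicate symbols and a partial assignment $\varrho_J$ of data values to the registers. Singleton intervals are *time points*. The others are *gaps*, and for them $\sigma_J=\varrho_J=[\,]$. Observations arise from the single gap $[0,\infty)$ by three operations.

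- (T1) Split a gap $J$ at $\tau\in J$ into the nonempty sets among $J\cap[0,\tau)$, $\{\tau\}$, and $J\cap(\tau,\infty)$.
- (T2) Delete a bounded gap.
- (T3) Extend $\sigma_J$ or $\varrho_J$ at a time point $J$.

Let $\operatorname{tp}(H)$ be $\mathsf t$ for a time point $H$ and $\bot$ for a gap. For $K\ge J$, let $\operatorname{tc}_I(K,J)$ be $\mathsf t$ if $K-J\subseteq I$, $\mathsf f$ if $(K-J)\cap I=\emptyset$, and $\bot$ otherwise.

For an interval $J$ of an observation $w$ and a partial valuation $\nu$, the value $[\![\gamma]\!]_w(J,\nu)$ is defined by recursion. The constant $\mathsf t$ and the connectives $\neg$ and $\vee$ are evaluated in Kleene logic. The atom $p(\bar x)$ has the Boolean value of $\nu(\bar x)\in\sigma_J(p)$ if both sides are defined, and the value $\bot$ otherwise. Finally,

$$[\![{\downarrow^r}x.\,\alpha]\!]_w(J,\nu)=[\![\alpha]\!]_w(J,\nu[x\mapsto\varrho_J(r)]),$$

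$$[\![\alpha\,\mathsf U_I\,\beta]\!]_w(J,\nu)=\bigvee_{K\ge J}\Big(\operatorname{tp}(K)\wedge\operatorname{tc}_I(K,J)\wedge[\![\beta]\!]_w(K,\nu)\wedge\bigwedge_{J\le H<K}\big(\operatorname{tp}(H)\to[\![\alpha]\!]_w(H,\nu)\big)\Big),$$

where $H$ and $K$ range over the intervals of $w$. The value of a closed formula does not depend on $\nu$.

This is the semantics of [4]. The definition of $\operatorname{tc}$ there also counts negative differences. That can only turn $\mathsf t$ into $\bot$ when $K=J$ is a gap, and then the conjunct $\operatorname{tp}(K)=\bot$ hides the change.

## 4 Monitoring Algorithm

### 4.1 Correctness Requirements

Each message announces a new time point $\{\tau\}$ inside a gap, together with its $\sigma$ and $\varrho$. Through its sequence number, it may also show that some bounded gaps will receive no further time points. How these gaps are detected does not matter here.

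The messages thus determine a sequence $\bar w=(w_n)_{n\in\mathbb N}$ of observations. It starts with the single gap $[0,\infty)$, and the $n$th message yields $w_n$ from $w_{n-1}$ by (T1), (T3), and any number of deletions (T2). In iteration $n$, we call $w_n$ and its intervals *current*.

A monitor outputs *verdicts* $(\tau,b)$ with $b$ Boolean. The requirements for $\bar w$ and $\varphi$ are as follows.

- The monitor is *observationally sound* if, whenever it outputs $(\tau,b)$ in iteration $n$, then $\{\tau\}$ is a time point of $w_n$ and $[\![\varphi]\!]_{w_n}(\{\tau\},\nu)=b$ for all $\nu$.
- It is *observationally complete* if, whenever $\{\tau\}$ is a time point of $w_n$ and $[\![\varphi]\!]_{w_n}(\{\tau\},\nu)$ is Boolean for some $\nu$, it outputs a verdict for $\tau$ in iteration $n$ or earlier.

### 4.2 Monitor State

The state is a finite set of *nodes* $(\gamma,J,\nu)$, where $\gamma$ is a subformula of $\varphi$, $J$ is a current interval, and $\nu$ is a partial valuation. Each node stores a simplified propositional formula over the following propositions.

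- If $\gamma=p(\bar x)$, the only proposition is $\gamma^J$.
- If $\gamma$ is a negation, disjunction, or freeze formula, there is a proposition $\psi^J$ for each direct subformula $\psi$.
- If $\gamma=\alpha\,\mathsf U_I\,\beta$, there are propositions $\bar\alpha^H$, $\bar\beta^H$, and $tc^H$ for the current intervals $H\ge J$, and also $\bar{\bar\alpha}^H$ if $H$ is a gap.

We abbreviate $\bar\beta^H\wedge tc^H\wedge\bar{\bar\alpha}^H$ by $\langle H\rangle$, omitting the last conjunct if $H$ is a time point. In [4], $tc^H$ carries the node's own interval as a second index.

A node *mentions* $H$ if its formula contains a proposition with superscript $H$. The *children* of $(\gamma,J,\nu)$ are the triples $(\psi,H,\nu')$ such that $\psi$ is a direct subformula of $\gamma$ and the node mentions $H$. Here $\nu'=\nu[x\mapsto\varrho_J(r)]$ if $\gamma={\downarrow^r}x.\,\psi$, and $\nu'=\nu$ otherwise. The child $(\psi,H,\nu')$ is the *source* of the node's propositions $\psi^H$, $\bar\psi^H$, and $\bar{\bar\psi}^H$.

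A node at a gap is *blocked* if it belongs to the left operand of an until and stores $\mathsf f$, or belongs to the right operand and stores $\mathsf t$. Such a value cannot be used yet, since the gap may contain no time point.

A proposition of $(\gamma,J,\nu)$ is *decided*, with the Boolean value $b$, in three cases.

- (D1) It is $\gamma^J$ with $\gamma=p(\bar x)$, and $\nu(\bar x)\in\sigma_J(p)$ is defined and has the value $b$.
- (D2) It is $tc^H$, and $\operatorname{tc}_I(H,J)=b$.
- (D3) Its source stores $b$ and is not blocked.

To *instantiate* it is to replace it by $b$ and simplify.

### 4.3 Procedures

The procedure `Init` creates a node $(\gamma,J,[\,])$ with $J=[0,\infty)$ for each subformula $\gamma$. The stored formulas are as follows.

| $\gamma$ | $\mathsf t$ | $p(\bar x)$ | $\neg\alpha$ | $\alpha\vee\beta$ | ${\downarrow^r}x.\,\alpha$ | $\alpha\,\mathsf U_I\,\beta$ |
|---|---|---|---|---|---|---|
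| formula | $\mathsf t$ | $\gamma^J$ | $\neg\alpha^J$ | $\alpha^J\vee\beta^J$ | $\alpha^J$ | $\langle J\rangle$ |

The procedure `NewTimePoint(J, new)` replaces the gap $J$ by the intervals in $\mathit{new}$. First, it replaces each node $(\gamma,J,\nu)$ by copies $(\gamma,K,\nu)$ for $K\in\mathit{new}$. Unless $\gamma$ is an until formula, it renames the superscript $J$ to $K$ in the copy. Second, in each node $(\alpha\,\mathsf U_I\,\beta,H,\nu)$ that mentions $J$, it substitutes

$$\bar\beta^J\mapsto\bigvee_{i=1}^m\Big(\langle K_i\rangle\wedge\bigwedge_{j<i}\bar\alpha^{K_j}\Big),\qquad\bar\alpha^J\mapsto\bigwedge_{i=1}^m\bar\alpha^{K_i},\qquad tc^J\mapsto\mathsf t,\qquad\bar{\bar\alpha}^J\mapsto\mathsf t\tag{1}$$

and simplifies. Here $K_1<\dots<K_m$ are the members of $\mathit{new}$ with $K_i\ge H$.

The other procedures are listed below. A node is *touched* in an iteration if `Init`, `NewTimePoint`, or `PropagateDown` writes its formula in that iteration.

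```
procedure Monitor(φ)
  Init(φ); Settle()                                # iteration 0
  loop
    receive ({τ}, σ, ϱ) and update the current observation
    J   := the gap that contained τ
    new := the pieces of J that have not been deleted
    NewTimePoint(J, new)
    foreach deleted gap G outside J do NewTimePoint(G, ∅)
    foreach subformula ↓ʳx.ψ of φ with r ∈ def(ϱ) do
      PropagateDown(ψ, {τ}, x, ϱ(r))
    Settle()

procedure PropagateDown(ψ, J, x, d)
  foreach node N = (ψ, J, ν) with x ∉ def(ν) do
    create or overwrite (ψ, J, ν[x ↦ d]) with the formula of N
    foreach child (α, H, _) of N do PropagateDown(α, H, x, d)

procedure Settle()
  foreach touched node N do
    instantiate the propositions of N decided by (D1) or (D2)
    if N stores a constant then PropagateUp(N)

procedure PropagateUp(N)                           # N = (ψ, J, ν) stores b
  if ψ = φ and J is a time point {τ} then output (τ, b)
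  if N is not blocked then
    foreach node M containing propositions with source N do
      instantiate these propositions in M
      if M stores a constant then PropagateUp(M)
```

Every iteration terminates, since one recursion descends the syntax tree of $\varphi$ and the other ascends it.

### 4.4 Correctness

The listings in [4] are schematic, so a proof must first fix their meaning. We take four points from the text and the proof in [4]: rewriting precedes propagation, Boolean values go only to parents with the matching valuation, decided metric constraints are instantiated, and a message may delete several gaps.

Apart from misprints, we make three corrections to the listings.

1. Atoms are evaluated in all touched nodes, and the atom $\mathsf t$ has nodes like any other. The printed main loop evaluates atoms only at the newest time point. However, for ${\downarrow^r}x.\,(\mathsf t\,\mathsf U_{[0,\infty)}\,p(x))$, a value frozen at time 1 must be tested at time 2 even if the message for time 2 came first.
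2. `PropagateDown` skips nodes in which $x$ already has a value. Copying them would transfer conclusions from one data value to another.
3. `PropagateDown` visits all children, rather than only the sources of the propositions present. Otherwise, once $\bar{\bar\alpha}^H$ has been instantiated, a copy could lack the node for $\alpha$ that it needs when $H$ is split.

The stored formulas, the substitution (1), and the blocking rule are those of [4]. The main theorem of [4], for the pseudocode so corrected, is as follows.

**Theorem 1.** *For every closed* MTL$^\downarrow$ *formula $\varphi$ and every sequence of messages,* `Monitor(φ)` *is observationally sound and complete for $\varphi$ and the observation sequence $\bar w$ that the messages determine.*

## 5 Soundness and Completeness Proof

Throughout this section, we fix $n\in\mathbb N$ and write $[\![\cdot]\!]$ for $[\![\cdot]\!]_{w_n}$.

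### 5.1 Overview

We first derive the theorem from the following lemma, which is proved in Section 5.3.

**Lemma 2.** *At the end of iteration $n$, a node $(\gamma,J,\nu)$ stores the constant $b$ iff $[\![\gamma]\!](J,\nu)=b$, for each Boolean $b$.*

*Proof of Theorem 1.* The nodes for $\varphi$ are exactly the nodes $(\varphi,J,[\,])$ with $J$ current, since `PropagateDown` is only called on proper subformulas. As $\varphi$ is closed, it suffices to consider the empty valuation.

If $(\tau,b)$ is output in iteration $n$, then $(\varphi,\{\tau\},[\,])$ stores $b$ from that moment to the end of the iteration. Lemma 2 gives soundness.

Conversely, if $[\![\varphi]\!](\{\tau\},[\,])$ is Boolean, then by Lemma 2 this node stores a constant at the end of iteration $n$. Consider the first iteration at whose end it stores a constant. In that iteration, it was touched or became constant during `Settle`. Either way, `PropagateUp` was called on it and output a verdict for $\tau$. ∎

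### 5.2 The Key Lemma

We call the intervals of $w_n$ *cells*. A time point of an earlier observation is a cell and has the same $\sigma$ and $\varrho$ in $w_n$. A gap $J$ that is replaced by $\mathit{new}$ in one of the iterations $1,\dots,n$ is not a cell, and every cell inside $J$ lies inside a member of $\mathit{new}$.

An *instance* of a node $(\gamma,J,\nu)$ is a pair $(X,\mu)$, where $X\subseteq J$ is a cell and $\mu\sqsupseteq\nu$. A *reading* for $\gamma$ and $(X,\mu)$ is an assignment $e$ of truth values to propositions, defined as follows.

Suppose first that $\gamma$ is not an until formula. Then $e(\psi^H)=[\![\psi]\!](X,\mu')$ for every superscript $H$. Here $\mu'=\mu[x\mapsto\varrho_X(r)]$ if $\gamma={\downarrow^r}x.\,\psi$, and $\mu'=\mu$ otherwise.

Now let $\gamma=\alpha\,\mathsf U_I\,\beta$. For a cell $Y$, write $\alpha(Y)$ and $\beta(Y)$ for $[\![\alpha]\!](Y,\mu)$ and $[\![\beta]\!](Y,\mu)$. For an interval $H$ that contains $X$ or lies to its right, put

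$$A(H)=\bigwedge_Y\big(\operatorname{tp}(Y)\to\alpha(Y)\big),$$

$$B(H)=\bigvee_Y\Big(\operatorname{tp}(Y)\wedge\operatorname{tc}_I(Y,X)\wedge\beta(Y)\wedge\bigwedge_{Z<Y}\big(\operatorname{tp}(Z)\to\alpha(Z)\big)\Big),$$

where $Y$ and $Z$ range over the cells that lie inside $H$ and are $\ge X$. Thus $A(H)$ says that $\alpha$ holds throughout $H$, and $B(H)$ says that the until formula is fulfilled within $H$. A reading is any assignment that obeys the following table.

| | $e(\bar\alpha^H)$ | $e(\bar\beta^H)$ | $e(tc^H)$ | $e(\bar{\bar\alpha}^H)$ |
|---|---|---|---|---|
| $H$ is a cell | $A(H)$ | $\operatorname{tp}(H)\wedge\beta(H)$ | $\operatorname{tc}_I(H,X)$ | $\operatorname{tp}(H)\vee\alpha(H)$ |
| $H$ is not a cell | $A(H)$ | $B(H)$ | $\mathsf t$ or $B(H)$ | $\mathsf t$ |

The one choice in the table is there because the monitor may either discard $tc^H$ by (1) or refute it by (D2). By absorption in the first row and idempotence in the second, every reading satisfies

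$$e(\langle H\rangle)=B(H).\tag{2}$$

A node $(\gamma,J,\nu)$ is *faithful* if, for every instance $(X,\mu)$ and every reading for it, the stored formula evaluates to $[\![\gamma]\!](X,\mu)$.

**Lemma 3.** *At every moment of the iterations $0,\dots,n$, all nodes are faithful.*

*Proof.* We check each way in which a formula is written. Simplification does not change values. A substitution $\theta$ preserves faithfulness if, for each reading $e$, the assignment $q\mapsto e(\theta(q))$ is again a reading. We let $(X,\mu)$ be an instance of the node being written.

*Initialization.* For an until formula, the stored formula evaluates to $B([0,\infty))$ by (2). This is $[\![\gamma]\!](X,\mu)$ by definition. The other cases restate the semantics.

*Copying.* A copy made by `NewTimePoint` has a smaller interval than its original, and a copy made by `PropagateDown` has a larger valuation. So every instance of the copy is an instance of the original. Superscripts are renamed only where readings ignore them.

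*Substitution (1).* The cells inside $J$ that are $\ge X$ fall into consecutive, possibly empty, blocks inside $K_1,\dots,K_m$. Grouping by blocks and using distributivity gives

$$A(J)=\bigwedge_{i}A(K_i),\qquad B(J)=\bigvee_{i}\Big(B(K_i)\wedge\bigwedge_{j<i}A(K_j)\Big).\tag{3}$$

By (2) and (3), the four right-hand sides in (1) evaluate to $B(J)$, $A(J)$, $\mathsf t$, and $\mathsf t$. Since $J$ is not a cell, the table allows these values.

*Instantiation.* Suppose that a proposition of $(\gamma,J,\nu)$ is replaced by $b$. Readings constrain each proposition separately, so it suffices to show that $b$ is an allowed value for it.

- In case (D1), $J$ is a time point, so $X=J$. The atom has the value $b$ under $\nu$ and hence under $\mu$.
- In case (D2), every cell $Y\subseteq H$ with $Y\ge X$ satisfies $\emptyset\ne Y-X\subseteq H-J$, so $\operatorname{tc}_I(Y,X)=b$. This settles the case in which $H$ is a cell. If it is not, then $\mathsf t$ is always allowed, and $b=\mathsf f$ implies $B(H)=\mathsf f$.
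- In case (D3), the source $(\psi,H,\nu')$ is faithful and stores $b$. Since $\nu\sqsubseteq\mu$ and $\varrho_J\sqsubseteq\varrho_X$, we have $\nu'\sqsubseteq\mu'$, where $\mu'=\mu$ for until formulas. Hence $[\![\psi]\!](Y,\mu')=b$ for all cells $Y\subseteq H$.

  If $\gamma$ is not an until formula, then $H=J$ and we take $Y=X$. If $\gamma=\alpha\,\mathsf U_I\,\beta$ and $H$ is a time point, then $\bar\alpha^H$ and $\bar\beta^H$ are read as $\alpha(H)$ and $\beta(H)$, and we take $Y=H$. If $H$ is a gap, then, as the source is not blocked, either $\psi=\alpha$ and $b=\mathsf t$, or $\psi=\beta$ and $b=\mathsf f$. In the first case, both rows of the table give $\mathsf t$ to $\bar\alpha^H$ and $\bar{\bar\alpha}^H$. In the second, both give $\mathsf f$ to $\bar\beta^H$. ∎

### 5.3 Remaining Details

The next lemma says that the procedures leave no work undone. Its proof does not involve the semantics.

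**Lemma 4.** *At the end of each iteration,* (a) *all children of all nodes exist, and* (b) *no stored formula contains a decided proposition.*

*Proof.* We use induction on the iterations.

(a) `Init` creates all children, and `Settle` only removes propositions. `NewTimePoint` copies every node at $J$ to each $K\in\mathit{new}$, and a node comes to mention $K$ only if it or its original mentioned $J$.

For the loop over the quantifiers, let each quantifier regard its register at $\{\tau\}$ as undefined until its turn comes. Then (a) holds when the loop starts. The turn of ${\downarrow^r}x.\,\psi$ changes the children of this quantifier's nodes at $\{\tau\}$. Each changes from an existing node $(\psi,\{\tau\},\nu')$ with $x\notin\operatorname{def}(\nu')$ to $(\psi,\{\tau\},\nu'[x\mapsto\varrho(r)])$, which the call writes. Moreover, when the call copies a node $N$, the variable $x$ is undefined in the children of $N$, because no quantifier in $\psi$ binds $x$. The recursion therefore copies these children, and their copies are the children of the copy of $N$.

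This proves (a). It also shows that every node that this loop writes, or whose child it changes, has only touched children.

(b) Whether (D1) or (D2) applies to a proposition does not change while its node exists. `Settle` removes such propositions from the touched nodes, and the other nodes have none by induction.

Suppose that a proposition $q$ with source $N$ survives although (D3) applies. Then `Settle` did not lead to a call of `PropagateUp(N)`. So $N$ is untouched and already stored its constant at the end of the previous iteration. (In iteration 0, all nodes are touched.) The propositions that `NewTimePoint` introduces have touched sources, if any, and so do those that the loop over the quantifiers copies or redirects. Hence $q$ was already present, with the source $N$, at the end of the previous iteration. This contradicts the induction hypothesis. ∎

*Proof of Lemma 2.* At the end of iteration $n$, the current intervals are the cells, so $(J,\nu)$ is an instance of $(\gamma,J,\nu)$. If this node stores $b$, then $[\![\gamma]\!](J,\nu)=b$ by Lemma 3.

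It remains to show that $[\![\gamma]\!](J,\nu)=\bot$ if the stored formula is not constant. We use induction on $\gamma$ and take a reading for $(J,\nu)$. All superscripts are cells, so only the first row of the table is used. By Lemma 4, no proposition in the formula is decided, and all sources exist. There are three cases for a proposition.

- It has the form $p(\bar x)^J$ in an atom's node, or the form $tc^H$. Its value is $\bot$ because it is not decided.
- Its source is not constant. The source's truth value is then $\bot$ by induction, so the proposition is read as $\bot$, $\operatorname{tp}(H)\to\bot$, $\operatorname{tp}(H)\wedge\bot$, or $\bot\vee\bot$. Each of these is $\bot$.
- Its source is constant and blocked. By Lemma 3, the proposition is read as $\bot\to\mathsf f$, $\bot\wedge\mathsf t$, or $\bot\vee\mathsf f$. Each of these is $\bot$.

The formula contains no constants, so it evaluates to $\bot$. By Lemma 3, $[\![\gamma]\!](J,\nu)=\bot$. ∎

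## 6 Related Work

The logic, its semantics, the monitor, and Theorem 1 are due to Basin, Klaedtke, and Zălinescu [4], who build on their propositional monitor [3]. Lemma 2 corresponds to the lemma from which they derive the theorem. Our contribution is the way it is proved, through the readings of Section 5.2. The proof in [4] summarizes the propagation phase by a substitution that instantiates everything decided. Lemma 4 shows that the recursive procedures achieve this.

The journal version [5] adds further temporal connectives and presents revised algorithms with their own correctness proofs. The tool POLÍMON [7] is based on that version. Our statement and our comparison refer to [4]. We have not compared our argument line by line with the proofs in [5], and we make no claim about the revised algorithms.

Two ingredients of our proof are familiar from other settings. The first is to interpret a symbolic state in terms of input that has yet to arrive. This is the idea behind prophecy variables [1], and it underlies the in-order MTL monitor of Basin, Bhatt, and Traytel [2], whose Boolean expressions refer to future verdicts. The second is identity (3), which is the rule for combining "propagate" and "generate" signals in a carry-lookahead adder [6]. Kuhtz and Finkbeiner [8] likewise evaluate temporal formulas on blocks of positions for parallel path checking. Here the blocks are the gaps of earlier observations.

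## 7 Conclusion

We have proved the soundness and completeness of the out-of-order monitor for MTL$^\downarrow$ by evaluating all its states in one fixed observation. The only temporal reasoning needed is identity (3). The proof of Lemma 3 checks each elementary step separately, and only Lemma 4 and the reporting of verdicts depend on how copying and propagation are scheduled. This separation may help in verifying optimized implementations.
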